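\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\MD}{\textsc{Metric Dimension}\xspace}
\newcommand{\GS}{\textsc{Geodetic Set}\xspace}
\newcommand{\LC}{\textsc{Log-Clique}\xspace}
\newcommand{\CSP}{$d$-\textsc{Partitioned CSP}\xspace}
\newcommand{\vc}{\mathtt{vc}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\tok}{\mathrm{tok}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\coNPpoly}{\mathsf{coNP}/\mathrm{poly}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

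\title{Metric Dimension and Geodetic Set\\ Parameterized by Vertex Cover, Without the ETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MD asks for at most $k$ vertices of a graph whose distances tell all vertices apart. \GS asks for at most $k$ vertices such that the shortest paths between them cover all vertices. Foucaud et al.\ (STACS~2025) gave $2^{\OO(\vc^2)}\cdot n^{\OO(1)}$-time algorithms and kernels with $2^{\OO(\vc)}$ vertices for both, where $\vc$ is the vertex cover number. Their matching lower bounds assume the Exponential Time Hypothesis (ETH), whose refutation was announced in October 2026. Their kernel lower bound also requires that the solution size does not grow.

We derive both lower bounds from a weaker hypothesis that remains open, namely that cliques of logarithmic size in uniform hypergraphs cannot be found in $n^{o(\log n)}$ time. For the kernel lower bound for \GS, $\mathsf{FPT}\neq\mathsf{W[1]}$ suffices. We then determine the exact base of the exponential kernel size, with no condition on the solution size. Unless these clique problems are in $\coNPpoly$, neither problem compresses to $\OO((2-\varepsilon)^{\vc})$ bits, whereas $2^{\vc}\cdot\vc^{\OO(1)}$ bits are enough. Finally, we lower the parameter dependence of the running time for \GS from $2^{\vc^2}$ to $(\sqrt3+o(1))^{\vc^2}$.
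\end{abstract}

\section{Introduction}

This article concerns two covering problems defined by the metric of a graph. In the first, which comes from network monitoring, every vertex must be recognizable from its distances to the solution. In the second, which comes from network design, every vertex must lie between two solution vertices.

\defproblem{\MD}{An $n$-vertex graph $G$ and an integer $k$.}{Has $G$ a \emph{resolving set} of size at most $k$, that is, a set $S$ such that the vectors $(\dist(s,v))_{s\in S}$, $v\in V(G)$, are pairwise distinct?}

\defproblem{\GS}{An $n$-vertex graph $G$ and an integer $k$.}{Has $G$ a \emph{geodetic set} of size at most $k$, that is, a set $S$ such that the shortest paths with both ends in $S$ cover $V(G)$?}

The problems go back to~\cite{HM76,Slater75} and~\cite{HLT93}, respectively. Both are $\mathsf{W[2]}$-hard parameterized by $k$~\cite{HN13,KK22}, and the vertex cover number $\vc$ is among the few parameters that make them tractable. Foucaud, Galby, Khazaliya, Li, Mc~Inerney, Sharma, and Tale~\cite{F25} gave kernels with $\OO(2^{\vc})$ vertices and algorithms that try all sets of at most $\vc$ vertices of the kernel, in $2^{\vc^2}\cdot n^{\OO(1)}$ time. Their main theorem states that, under the ETH, neither problem has a $2^{o(\vc^2)}\cdot n^{\OO(1)}$-time algorithm, or a kernel with $2^{o(\vc)}$ vertices that does not increase~$k$.

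In October 2026, two independent manuscripts~\cite{OpenAI26,Claude26} presented $2^{o(N)}$-time algorithms for $N$-variable \textsc{3-SAT}. For formulas with $\OO(N)$ clauses, the bound quoted in~\cite{SS26} is $2^{\OO(N/\sqrt{\log N})}$. We do not use these algorithms, but they remove the premise of the theorem of~\cite{F25}. One proposed replacement is the Weak ETH, which excludes $2^{N^{1-\varepsilon}}$-time algorithms (see~\cite{MIT26}). Under it, the reductions of~\cite{F25} only exclude running time $2^{\vc^{2-\varepsilon}}\cdot n^{\OO(1)}$, and kernels with $2^{\vc^{1-\varepsilon}}$ vertices that do not increase~$k$.

We first show, unconditionally, that exhaustive search is not optimal for \GS.

\begin{theorem}\label{thm:algo}
\GS can be solved in $3^{\vc^2/2+o(\vc^2)}\cdot n^{\OO(1)}$ time.
\end{theorem}

Our main results are lower bounds. They start from the following problem, where $d\ge2$ is fixed. The case $d=2$ is a classical example of limited nondeterminism~\cite{PY96,FK97}.

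\defproblem{$d$-\LC}{A $d$-uniform hypergraph on $n$ vertices and an integer $\kappa\le\log n$.}{Are there $\kappa$ vertices any $d$ of which form a hyperedge?}

\begin{theorem}\label{thm:time}
Unless $d$-\LC can be solved in $n^{o(\log n)}$ time for every $d\geq2$, neither \MD on split graphs nor \GS on graphs of diameter at most~$4$ has
\begin{itemize}
\item an algorithm running in $2^{o(\vc^2)}\cdot n^{\OO(1)}$ time, or
\item a kernel with $2^{o(\vc)}$ vertices that does not increase $k$.
\end{itemize}
For \GS, the second item also holds if one assumes only $\mathsf{FPT}\ne\mathsf{W[1]}$, even if $k$ may grow to any computable function of $k$.
\end{theorem}

The next theorem drops the condition on $k$ and replaces $2^{o(\vc)}$ by the optimal base.

\begin{theorem}\label{thm:compress}
Let $0<\varepsilon<0.4$. Unless $d$-\LC is in $\coNPpoly$ for every $d\ge2$, neither \MD on split graphs nor \GS on graphs of diameter at most $4$ has
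\begin{itemize}
\item a compression, into any language, with $\OO((2-\varepsilon)^{\vc})$ bits,
\item a kernel with $\OO((2-\varepsilon)^{\vc})$ vertices whose output has vertex cover number $2^{o(\vc)}$, or
\item any kernel with $\OO((\sqrt2-\varepsilon)^{\vc})$ vertices.
\end{itemize}
\end{theorem}

The base $2$ in the first two items is attained by the kernels of~\cite{F25}.

To our knowledge, none of the three assumptions has been refuted. To compare them with hypotheses on \textsc{3-SAT}, split $N$ variables into $\kappa=\lceil\sqrt N\rceil$ buckets of size $\kappa$, adding dummy variables. Take one vertex for each assignment of each bucket. Let three assignments of distinct buckets form a hyperedge if together they falsify no clause. This is an equivalent instance of $3$-\LC with $\kappa2^{\kappa}$ vertices. Hence Theorem~\ref{thm:time} contains the main theorem of~\cite{F25}. Also, a compression as in Theorem~\ref{thm:compress} would give nondeterministic circuits of size $2^{\OO(\sqrt N)}$ for the \emph{un}satisfiability of 3-CNF formulas, far below the new upper bounds.

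We know of no reduction in the other direction. Already for $d=2$, an $n^{o(\log n)}$-time algorithm would detect planted cliques in $n^{o(\log n)}$ time (compare~\cite{MRS21}). By grouping rows, it would also solve $k\times k$ \textsc{Clique}~\cite{LMS18} in $2^{o(k\log k)}$ time, which direct encodings into \textsc{SAT} do not achieve (see~\cite{Molter26}).

Our reductions borrow several devices from~\cite{F25}: a vertex for each assignment, portals, validation vertices, and critical pairs identified by binary labels. Such pairs and labels appear earlier in~\cite{GRRW20,F24}. There are two differences. First, portals of size $\OO(w)$ carry $2^{\OO(w)}$ arbitrary constraints on $w$-bit variables, rather than clauses on single bits. Second, we combine $T$ instances at a cost of only $(1+o(1))\log T$ extra vertices in the cover. For \MD, this means that the same vertices must both name an instance and switch off all the others. Separate gadgets for the two tasks would give the base $\sqrt2$ instead of $2$.

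\paragraph{Related Work.}
Hartung and Nichterlein~\cite{HN13} noted the exponential kernel for \MD. Gutin et al.~\cite{GRRW20} excluded a kernel of size polynomial in $\vc+k$ unless the polynomial hierarchy collapses. Beaudou et al.~\cite{BFLT26} extended the kernel, the algorithm, and the ETH-based running time lower bound of~\cite{F25} to \GS on digraphs. Double-exponential lower bounds for treewidth, also under the ETH, are in~\cite{F24}. Molter~\cite{Molter26} studies running time lower bounds under $\mathsf{FPT}\ne\mathsf{W[1]}$. Our step from a composition to a compression lower bound is the argument of Fortnow and Santhanam~\cite{FS11}, which Dell and van Melkebeek~\cite{DvM14} refined to obtain tight polynomial bounds.

\section{Preliminaries}\label{sec:prelim}

We write $[a]=\{1,\dots,a\}$, and logarithms are binary.

\paragraph{Graph theory.}
Input graphs are connected, and $N(v)$ is the set of neighbors of $v$. Vertices $u,v$ are \emph{false twins} if $N(u)=N(v)$, and $v$ is \emph{simplicial} if $N(v)$ is a clique. A \emph{split graph} is one whose vertices can be partitioned into a clique and an independent set.

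\paragraph{Metric Dimension and Geodetic Set.}
A vertex $s$ \emph{resolves} $u$ and $v$ if $\dist(s,u)\ne\dist(s,v)$. No third vertex resolves two false twins, and no simplicial vertex is an inner vertex of a shortest path. This gives the following standard facts.

\begin{observation}\label{obs:forced}
A resolving set meets every pair of false twins. A geodetic set contains every simplicial vertex, and so every leaf.
\end{observation}

\paragraph{Parameterized Complexity.}
A \emph{compression} with $f(\vc)$ bits is a polynomial-time many-one reduction to an arbitrary language whose output on $(G,k)$ has at most $f(\vc(G))$ bits. A \emph{kernel} outputs an instance of the same problem, not necessarily in the same graph class. Size and time bounds are taken to be nondecreasing. In the statement under $\mathsf{FPT}\ne\mathsf{W[1]}$, the notation $o(\cdot)$ has its usual effective meaning: the ratio tends to $0$ at a computable rate. See~\cite{Cygan15} for background.

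The reduction rules of~\cite{F25}, whose proofs do not need the cover to be known, give the following.

\begin{proposition}[{\cite[Section 5]{F25}}]\label{prop:kernel}
For either problem, one can in polynomial time solve a given instance, or obtain an equivalent one with no six pairwise false twins by deleting vertices and possibly decreasing $k$.
\end{proposition}

The resulting graph has $n\le\vc+5\cdot2^{\vc}$ vertices and at most $n\cdot\vc$ edges, so it takes $\OO(2^{\vc}\vc^2)$ bits.

\paragraph{\CSP.}
We use a large-domain analogue of the partitioned form of \textsc{3-SAT} used in~\cite{F25}. Throughout, constants in $\OO(\cdot)$ may depend on $d$. Let $1\le\kappa\le w$. The variables are the elements of $\X=[d]\times[\kappa]$, and their values lie in $[2^w]$. A \emph{nogood} is a tuple
\[
\varphi=((i_1,u_1),\dots,(i_d,u_d))\in([\kappa]\times[2^w])^d,
\]
and its variables are $\var(\varphi)=\{(\delta,i_\delta):\delta\in[d]\}$. A pair $(x,u)\in\X\times[2^w]$ \emph{avoids} $\varphi$ if $x=(\delta,i_\delta)$ and $u\ne u_\delta$ for some $\delta$.

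\defproblem{\CSP}{Integers $\kappa\le w$ and a set $\Phi$ of nogoods. We call $(\kappa,w)$ the \emph{shape} of $\Phi$.}{Is there a \emph{solution}, that is, a map $\pi:\X\to[2^w]$ such that each nogood in $\Phi$ is avoided by some pair $(x,\pi(x))$?}

\begin{lemma}\label{lem:csp}
Given a $d$-uniform hypergraph on $[n]$ and integers $\kappa\geq 1$ and $w\ge\max\{\kappa,\log n\}$, one can construct in $2^{\OO(w)}$ time an instance of shape $(\kappa,w)$ that has a solution if and only if the hypergraph has a clique of size $\kappa$.
\end{lemma}

\begin{proof}
Put $((i_\delta,u_\delta))_{\delta\in[d]}$ in $\Phi$ in three cases: some $u_\delta$ exceeds $n$; for some $\delta,\delta'$, exactly one of $i_\delta=i_{\delta'}$ and $u_\delta=u_{\delta'}$ holds; or the $i_\delta$ are distinct and $\{u_1,\dots,u_d\}$ is not a hyperedge. Avoiding the first two kinds means that $\pi(\delta,i)$ depends only on $i$ and defines an injection $[\kappa]\to[n]$. Avoiding the third kind then means that its image is a clique.
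\end{proof}

\section{\MD: Lower Bounds for Vertex Cover}\label{sec:md}

All our lower bounds for \MD come from one construction. For $g=0$ it is a reduction from a single instance.

\begin{theorem}\label{thm:md}
Let $0\le g\le w$ and $T=\binom{2w}{w}^g$. Given $T$ instances of \CSP of shape $(\kappa,w)$, one can construct in $2^{\OO((g+1)w)}$ time a split graph $G$ and an integer $k=\OO((g+1)w)$ such that
\[
\vc(G)\le 2gw+\OO(w),
\]
and $G$ has a resolving set of size at most $k$ if and only if one of the instances has a solution. The hidden constants depend only on $d$.
\end{theorem}

\begin{corollary}\label{cor:time}
Theorem~\ref{thm:time} holds for \MD.
\end{corollary}

\begin{proof}
Take an instance of $d$-\LC, and apply Lemma~\ref{lem:csp} with $w=\lceil\log n\rceil$ and Theorem~\ref{thm:md} with $g=0$. In polynomial time we get an equivalent instance with $\vc(G)+k=\OO(w)$. An algorithm as in the first item solves it in $2^{o(w^2)}=n^{o(\log n)}$ time. A kernel as in the second item leaves $2^{o(w)}$ vertices and a budget of $\OO(w)$, so exhaustive search again takes $2^{o(w^2)}$ time.
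\end{proof}

\begin{corollary}\label{cor:compress}
Theorem~\ref{thm:compress} holds for \MD.
\end{corollary}

\begin{proof}
A kernel as in the second or third item is a compression as in the first, for some positive $\varepsilon$: cap the budget at the number of vertices, and write down the list of edges or the adjacency matrix, respectively. So suppose there is a compression into a language $\Lambda$ with $\OO(2^{(1-\eta)\vc})$ bits, where $0<\eta<1$.

Fix $d$, and let $c$ be such that $\vc(G)\le(2g+c)w$ in Theorem~\ref{thm:md}. Fix $g=\lceil(c+1)/(2\eta)\rceil$, and consider a shape $(\kappa,w)$ with $w$ large. The construction followed by the compression is a map $\Gamma$ on $T$-tuples of instances, computable in $2^{\OO(w)}$ time. Its value lies outside $\Lambda$ exactly when all entries are no-instances. The value has $\OO(2^{2gw-w})$ bits, which is less than $T\geq2^{2gw}/(2w+1)^g$. So $\Gamma$ takes fewer than $2^T$ values.

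We now argue as in~\cite{FS11}. Say that a string $s\notin\Lambda$ \emph{certifies} every entry of every tuple in $\Gamma^{-1}(s)$. Only no-instances can be certified. If $\mathcal U$ is a nonempty set of no-instances, then some $s\notin\Lambda$ has at least $(|\mathcal U|/2)^T$ preimages in $\mathcal U^T$, and hence certifies at least half of $\mathcal U$. There are at most $2^{(w2^w)^d}$ instances of our shape. By repeated halving, $2^{\OO(w)}$ strings certify all the no-instances.

For $w=\lceil\log n\rceil$, these strings, taken over all $\kappa\le w$, form advice of length $n^{\OO(1)}$. To prove that a hypergraph has no clique of size $\kappa$, compute the instance of Lemma~\ref{lem:csp}, guess a tuple containing it, and check that $\Gamma$ maps the tuple to an advice string. Thus $d$-\LC is in $\coNPpoly$.
\end{proof}

\subsection{Preliminary Tools}\label{sec:tools}

\paragraph{Portals.}
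Let $P$ be the disjoint union of sets $P^1,\dots,P^d$ of size $2w$. As $\binom{2w}w\ge2^w$, we can fix distinct $w$-subsets $P^\delta_u\subseteq P^\delta$ for $u\in[2^w]$. For a nogood $\varphi=((i_\delta,u_\delta))_{\delta\in[d]}$, put $\overline P_\varphi=\bigcup_\delta(P^\delta\setminus P^\delta_{u_\delta})$. Distinct sets of equal size are incomparable, which gives the following.

\begin{observation}\label{obs:avoid}
For $x=(\delta,i)$, the pair $(x,u)$ avoids $\varphi$ if and only if $x\in\var(\varphi)$ and $P^\delta_u\cap\overline P_\varphi\ne\emptyset$.
\end{observation}

\paragraph{Indices.}
Let $Y$ be the disjoint union of \emph{blocks} $Y_1,\dots,Y_g$ of size $2w$. An \emph{index} is a set $J\subseteq Y$ with exactly $w$ elements in each block. There are $T$ indices, and we denote the given instances by $\Phi_J$. If $J\neq J'$ are indices, then $J\setminus J'\ne\emptyset$.

\subsection{Reduction}

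Let $V=\{v_x:x\in\X\}$. A \emph{selector set} is a singleton $\{v_x\}$ or a $(w+1)$-subset of a block. The clique of $G$ is $K=K_0\cup K_1$, where
\[
K_0=W\cup W'\cup\{h,h'\}\qquad\text{and}\qquad K_1=P\cup V\cup Y\cup\{z\}.
\]
The sets $W$ and $W'$ supply \emph{labels}, which are pairwise distinct subsets of size at least two. Every possible nogood $\varphi$ and every selector set $Q$ gets a label in $W$. Every vertex of $K_1$ and every choice vertex (defined next) gets a label in $W'$. We write $\lab(\cdot)$ for the label. Only $2^{\OO(w)}$ labels are needed, so we take $|W|,|W'|=\OO(w)$. Note that indices get no labels.

The independent set $I$ consists of the following vertices, given with their full neighborhoods.

\begin{itemize}
\item \emph{Choice vertices.} For $x=(\delta,i)\in\X$, $u\in[2^w]$, and $q\in Y$,
\[
N(a_{x,u})=P^\delta_u\cup\{v_x\}\cup\lab(a_{x,u}),\qquad N(e_q)=\{q,z\}\cup\lab(e_q).
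\]
Let $A_x=\{a_{x,u}:u\in[2^w]\}$.

\item \emph{Selector pairs.} For each selector set $Q$,
\[
N(b^\star_Q)=\{h,h'\}\cup\lab(Q),\qquad N(b^\circ_Q)=N(b^\star_Q)\cup Q.
\]

\item \emph{Constraint pairs.} For each index $J$ and each $\varphi\in\Phi_J$,
\begin{align*}
N(c^\star_{J,\varphi})&=\{h\}\cup\lab(\varphi)\cup J\cup\{v_x:x\notin\var(\varphi)\},\\
N(c^\circ_{J,\varphi})&=N(c^\star_{J,\varphi})\cup\overline P_\varphi\cup\{z\}.
\end{align*}

\item \emph{Twins.} For each $p\in K$, there are two vertices $f_p,f'_p$ with
\[
N(f_p)=N(f'_p)=\begin{cases}
\{p\}&\text{if }p\in K_0,\\
\{p,h'\}\cup\lab(p)&\text{if }p\in Y,\\
\{p,h\}\cup\lab(p)&\text{if }p\in K_1\setminus Y.
\end{cases}
\]
\end{itemize}

Selector pairs and constraint pairs are called \emph{critical}. The budget is $k=|K|+d\kappa+gw$.

The vertex $h'$ is what lets $Y$ serve two purposes. For $q\in Y$, the vertex $f_q$ reads whether $q$ belongs to the index of a constraint pair. It learns nothing about the selector pairs, because it reaches them all through $h'$. These pairs can therefore still use up the $w$ units of budget that are meant for the vertices $e_q$ of each block.

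\subsection{Correctness of the Reduction}

A vertex of $K$ is at distance at most $2$ from every vertex. Two vertices of $I$ are at distance $2$ if they have a common neighbor, and at distance $3$ otherwise. Let $F=\{f_p:p\in K\}$.

\begin{lemma}\label{lem:noncritical}
Every pair of distinct vertices that is not critical is resolved by a vertex of $F$.
\end{lemma}

\begin{proof}
A vertex $p\in K$ is adjacent to $f_p$, and no vertex of $I$ is. Consider two vertices $p,p'\in K$, named so that $p\in K_0$ or both lie in $K_1$. Then $f_p$ is adjacent to $p$ and not to $p'$.

It remains to consider two vertices of $I\setminus F$ that $F$ does not resolve. The leaves $f_p$, $p\in K_0$, show that they have the same neighbors in $K_0$. Each leaf $f'_p$ has its own single neighbor there. Every other vertex of $I\setminus F$ has a label, of size at least two, as its neighborhood in $W\cup W'$. So the two vertices share a label. Either they form a selector pair, or they belong to constraint pairs for $(J,\varphi)$ and $(J',\varphi)$. In the latter case, neither is adjacent to $h'$ or to $W'$. For $q\in Y$, their distances to $f_q$ are thus $2$ exactly when $q\in J$ and $q\in J'$, respectively. Hence $J=J'$, and the pair is critical.
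\end{proof}

\begin{lemma}\label{lem:critical}
Apart from its own two vertices, a critical pair is resolved by exactly the following vertices.
\begin{enumerate}
\item For the selector pair of $\{v_x\}$: the vertex $v_x$ and the vertices of $A_x$.
\item For the selector pair of $Q\subseteq Y$: the vertices $q$ and $e_q$ with $q\in Q$.
\item For the constraint pair of $(J,\varphi)$: the vertices of $\overline P_\varphi\cup\{z\}$, the vertices $e_q$ with $q\notin J$, and the vertices $a_{x,u}$ such that $(x,u)$ avoids $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s^\circ,s^\star$ be a critical pair and $\Delta=N(s^\circ)\setminus N(s^\star)\subseteq K_1$. A vertex of $K$ resolves the pair if and only if it lies in $\Delta$. A third vertex of $I$ resolves it if and only if its neighborhood meets $\Delta$ and misses $N(s^\star)$.

Since $h\in N(s^\star)$, this excludes the other critical pairs and the twins of $K_1\setminus Y$. The twins of $K_0$ have no neighbor in $\Delta$. The twins of $Y$ share the neighbor $h'$ with a selector pair, and they have no neighbor in $\Delta$ for a constraint pair. Only choice vertices remain.

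No choice vertex has a common neighbor with $b^\star_Q$, which gives the first two items. For the third, $e_q$ is adjacent to $z\in\Delta$, and it misses $N(c^\star_{J,\varphi})$ exactly when $q\notin J$. The vertex $a_{x,u}$ misses $N(c^\star_{J,\varphi})$ exactly when $x\in\var(\varphi)$, so Observation~\ref{obs:avoid} applies.
\end{proof}

\begin{lemma}\label{lem:mdforward}
If some $\Phi_J$ has a solution $\pi$, then $G$ has a resolving set of size $k$.
\end{lemma}

\begin{proof}
Take $S=F\cup\{a_{x,\pi(x)}:x\in\X\}\cup\{e_q:q\in J\}$. By Lemma~\ref{lem:noncritical}, only critical pairs need checking, and we use Lemma~\ref{lem:critical}. The selector pairs are resolved because $S$ meets every $A_x$, and $J$ meets every $(w+1)$-subset of a block. A constraint pair with index $J'\ne J$ is resolved by $e_q$ for any $q\in J\setminus J'$. Those with index $J$ are resolved because $\pi$ is a solution.
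\end{proof}

\begin{lemma}\label{lem:mdbackward}
If $G$ has a resolving set $S$ of size at most $k$, then some $\Phi_J$ has a solution.
\end{lemma}

\begin{proof}
For $p\in K$, $x\in\X$, and $j\in[g]$, consider the pairwise disjoint sets $\{f_p,f'_p\}$,
\[
A_x^+=A_x\cup\{v_x,b^\circ_{\{v_x\}},b^\star_{\{v_x\}}\},\qquad
Y_j^+=Y_j\cup\{e_q:q\in Y_j\}\cup\{b^\circ_Q,b^\star_Q:Q\subseteq Y_j\}.
\]
The set $S$ meets each $\{f_p,f'_p\}$ by Observation~\ref{obs:forced}, and each $A_x^+$ by Lemma~\ref{lem:critical}. Map $S\cap Y_j^+$ into $Y_j$ by sending $q$ and $e_q$ to $q$, and $b^\circ_Q$ and $b^\star_Q$ to any element of $Q$. By Lemma~\ref{lem:critical}, the image meets every $(w+1)$-subset of $Y_j$. Hence $|S\cap Y_j^+|\ge w$.

These bounds add up to $k$. So all are equalities, and $S$ has no other vertices. In particular, $S$ contains at most $w$ vertices $e_q$ per block, so some index $J$ contains every $q$ with $e_q\in S$. Also, $S$ contains at most one vertex of each $A_x$. Let $\pi(x)=u$ if $a_{x,u}\in S$, and choose $\pi(x)$ arbitrarily if there is no such $u$.

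Let $\varphi\in\Phi_J$. The set $S$ contains no vertex of a constraint pair, no vertex of $P\cup\{z\}$, and no $e_q$ with $q\notin J$. By Lemma~\ref{lem:critical}, the pair of $(J,\varphi)$ is resolved by some $a_{x,\pi(x)}$ such that $(x,\pi(x))$ avoids $\varphi$. Thus $\pi$ is a solution of $\Phi_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:md}]
Lemmas~\ref{lem:mdforward} and~\ref{lem:mdbackward} give the equivalence. The clique $K$ is a vertex cover of size $|Y|+\OO(w)=2gw+\OO(w)$, which also bounds $k$. The graph has at most $T\cdot2^{\OO(w)}$ vertices and is built in time polynomial in this bound.
\end{proof}

\section{\GS: Lower Bounds for Vertex Cover}\label{sec:gs}

The counterpart of Theorem~\ref{thm:md} has a budget that depends on neither $w$ nor $g$.

\begin{theorem}\label{thm:gs}
Let $0\le g\le w$ and $T=\binom{2w}{w}^g$. Given $T$ instances of \CSP of shape $(\kappa,w)$, one can construct in $2^{\OO((g+1)w)}$ time a graph $G$ of diameter at most $4$ such that $\vc(G)\le2gw+\OO(w)$, and $G$ has a geodetic set of size at most $k=2d\kappa+4$ if and only if one of the instances has a solution. The hidden constants depend only on $d$.
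\end{theorem}

\begin{corollary}
Theorems~\ref{thm:time} and~\ref{thm:compress} hold for \GS.
\end{corollary}

\begin{proof}
The proofs of Corollaries~\ref{cor:time} and~\ref{cor:compress} apply with Theorem~\ref{thm:gs} in place of Theorem~\ref{thm:md}. It remains to prove the last sentence of Theorem~\ref{thm:time}. Suppose a kernel has at most $2^{s(\vc)}$ vertices, where $s(t)=o(t)$, and budget at most $\gamma(k)$, where $\gamma$ is computable. Let $c$ be such that $\vc(G)\le cw$ when $d=2$ and $g=0$. There is a computable $w_0(\kappa)$ such that $s(cw)\cdot\gamma(4\kappa+4)\le w$ for all $w\ge w_0(\kappa)$.

To decide whether an $n$-vertex graph has a clique of size $\kappa$, put $w=\max\{\kappa,\lceil\log n\rceil,w_0(\kappa)\}$. Apply Lemma~\ref{lem:csp}, Theorem~\ref{thm:gs}, the kernel, and exhaustive search. This takes $2^{\OO(w)}\le f(\kappa)\cdot n^{\OO(1)}$ time for a computable $f$. As \textsc{Clique} is $\mathsf{W[1]}$-complete, $\mathsf{FPT}=\mathsf{W[1]}$.
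\end{proof}

\subsection{Reduction}

We keep the portals and indices of Subsection~\ref{sec:tools}. The index is now the value of one extra variable $0$, and we write $\X^+=\X\cup\{0\}$.

\begin{itemize}
\item Add an independent set $Z=P\cup Y\cup\{v_x:x\in\X^+\}$ and a clique $R=\{r_x:x\in\X^+\}$. Join $v_x$ to $r_{x'}$ whenever $x\ne x'$. Attach a leaf $r'_x$ to each $r_x$.
\item For $x=(\delta,i)\in\X$ and $u\in[2^w]$, add a vertex $a_{x,u}$ adjacent to $P^\delta_u\cup\{v_x\}$. For each index $J$, add a vertex $a_{0,J}$ adjacent to $J\cup\{v_0\}$. Let $A_x$ be the set of these vertices with first subscript $x$, and let $A=\bigcup_{x\in\X^+}A_x$.
\item For $x\in\X^+$, add a vertex $b_x$ adjacent to $v_x$ and $r_x$. For each index $J$ and each $\varphi\in\Phi_J$, add a vertex $c_{J,\varphi}$ adjacent to
\[
\overline P_\varphi\cup(Y\setminus J)\cup\{r_0\}\cup\{r_x:x\in\var(\varphi)\}.
\]
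Let $C$ be the set of all vertices $b_x$ and $c_{J,\varphi}$.
\item Add a vertex $h$ adjacent to $Z\cup R\cup C$.
\item Add two nonadjacent vertices $p_1,p_2$, each adjacent to $A\cup Z\cup\{h\}$, and attach a leaf $p'_i$ to each $p_i$.
\end{itemize}

The graph has $d\kappa+3$ leaves, so the budget allows $|\X^+|=d\kappa+1$ further vertices.

\subsection{Correctness of the Reduction}

Say that $a\in A_x$ \emph{serves} $c\in C$ if $r_x\in N(c)$, and $a$ and $c$ have a common neighbor in $Z$. Thus $b_x$ is served exactly by the vertices of $A_x$. The vertex $c_{J,\varphi}$ is served exactly by the vertices $a_{0,J'}$ with $J'\ne J$ and, by Observation~\ref{obs:avoid}, the vertices $a_{x,u}$ such that $(x,u)$ avoids $\varphi$.

\begin{lemma}\label{lem:serve}
Let $c\in C$. If $a\in A_x$ serves $c$, then $c$ lies on a shortest path from $a$ to $r'_x$. Conversely, every shortest path through $c$ has an end that equals $c$, belongs to $N(c)\cap Z$, or serves $c$.
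\end{lemma}

\begin{proof}
Let $a\in A_x$. It is not adjacent to $r_x$ and has no common neighbor with it, so $\dist(a,r_x)=3$ by the path $a,p_1,h,r_x$. Every other vertex of $Z\cup R$ is within distance $2$ of $a$, through $p_1$ or $v_x$. If $a$ serves $c$ with common neighbor $z$, then $a,z,c,r_x,r'_x$ is therefore a shortest path.

Now let $c$ be an inner vertex of a shortest path. Its two neighbors on the path are nonadjacent. Since $h$ is adjacent to all of $Z\cup R$ and $R$ is a clique, they are some $z\in Z$ and some $z'\in Z\cup R$. The end $s$ on the side of $z$ satisfies
\[
\dist(s,z')=\dist(s,z)+2.
\]
This is impossible for $s\in C\cup\{h,p_1,p_2\}$, whose distances to $Z\cup R$ lie in $\{1,2\}$. It is impossible for a leaf, which is at distance at least $2$ from $z$ and at most $3$ from $z'$. If $s\in Z\cup R$, then $\dist(s,z')\le2$, so $s=z$. If $s\in A_x$, then the first paragraph gives $z'=r_x$ and $z\in N(s)$, so $s$ serves $c$.
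\end{proof}

\begin{lemma}\label{lem:gsbackward}
If $G$ has a geodetic set $S$ of size at most $k$, then some $\Phi_J$ has a solution.
\end{lemma}

\begin{proof}
The set $S$ contains all leaves. By Lemma~\ref{lem:serve} applied to $b_x$, it meets $A_x\cup\{v_x,b_x\}$ for each $x\in\X^+$. So it consists of the leaves and exactly one vertex of each of these sets. Choose an index $J$ and a map $\pi$ such that $S\cap A\subseteq\{a_{0,J}\}\cup\{a_{x,\pi(x)}:x\in\X\}$.

Let $\varphi\in\Phi_J$. Neither $c_{J,\varphi}$ nor any of its neighbors in $Z$ is in $S$. By Lemma~\ref{lem:serve}, a vertex of $S$ serves it. This vertex is not $a_{0,J}$, so some $(x,\pi(x))$ avoids $\varphi$.
\end{proof}

\begin{lemma}\label{lem:gsforward}
If some $\Phi_J$ has a solution $\pi$, then $G$ has a geodetic set of size $k$.
\end{lemma}

\begin{proof}
Take the leaves, $a_{0,J}$, and all $a_{x,\pi(x)}$. The shortest paths from $p'_1$ to $p'_2$ cover $A\cup Z\cup\{h,p_1,p_2\}$. Each $r_x$ lies on every path from $r'_x$ to $p'_1$. Every vertex of $C$ is served by a chosen vertex, and is covered by Lemma~\ref{lem:serve}.
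\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
Lemmas~\ref{lem:gsbackward} and~\ref{lem:gsforward} give the equivalence. The set $Z\cup R\cup\{h,p_1,p_2\}$ is a vertex cover of size $2gw+\OO(w)$. Every vertex is within distance $2$ of $h$. The graph has at most $T\cdot2^{\OO(w)}$ vertices and is built in time polynomial in this bound.
\end{proof}

\section{A Faster Algorithm for \GS}\label{sec:algo}

We apply Proposition~\ref{prop:kernel}, and then compute a minimum vertex cover $X$ in $2^{\vc}\cdot n^{\OO(1)}$ time. Let $t=|X|$ and $I=V(G)\setminus X$. At most five vertices of $I$ share a neighborhood, so $n=2^{\OO(t)}$. We may assume $t\ge4$.

Two vertices $s,s'\in I$ form a \emph{far pair} if $\dist(s,s')\ge4$. Their neighborhoods are then disjoint, and we say that they \emph{span} each set $\{x,x'\}$ with $x\in N(s)$ and $x'\in N(s')$. A set $S\supseteq S_0$ is \emph{anchored} at $S_0$ if every vertex outside $S$ lies on a shortest path with one end in $S_0$ and the other in $S$. Such a set is geodetic.

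The algorithm guesses a maximal family of disjoint far pairs of a solution and then completes it. If far pairs span many sets, the completion is cheap (Lemma~\ref{lem:complete}). If they span few, the guessing is cheap (Lemma~\ref{lem:count}).

\begin{lemma}\label{lem:complete}
Let $S_0\subseteq V(G)$, and let $L$ be a graph on $X$ each of whose non-edges is spanned by a far pair in $S_0$. A smallest set anchored at $S_0$ can be found in $2^{t+|E(L)|}\cdot n^{\OO(1)}$ time.
\end{lemma}

\begin{proof}
A \emph{token} is either a singleton $\{x\}\subseteq X$, which \emph{covers} $x$, or a set $\{x,x'\}\subseteq X$ with $\dist(x,x')=2$, which covers all common neighbors of $x$ and $x'$. Let $\tok(s,s')$ be the set of tokens contained in some shortest $s$--$s'$ path. A vertex covered by such a token lies on a shortest $s$--$s'$ path: for a token $\{x,x'\}$, substitute it for the vertex between $x$ and $x'$. Conversely, as $X$ is a vertex cover, each inner vertex of a shortest $s$--$s'$ path is covered by such a token.

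Let $\mathcal T_0=\bigcup_{s,s'\in S_0}\tok(s,s')$, and let $\mathcal T$ be the set of all other tokens. If a far pair spans a token $\{x,x'\}$, then it is joined by a walk of length $4$ through $x$ and $x'$, which must be a shortest path. Hence $|\mathcal T|\le t+|E(L)|$.

For $Q\subseteq V(G)$, put $\tau(Q)=\mathcal T\cap\bigcup_{s\in S_0,\,v\in Q}\tok(s,v)$. For every $M\subseteq\mathcal T$, compute a smallest set $Q(M)$ with $M\subseteq\tau(Q(M))$, if there is one. The standard dynamic program for \textsc{Set Cover}~\cite{Cygan15} does this in total time $2^{|\mathcal T|}\cdot n^{\OO(1)}$. Let $U(M)$ be the set of vertices outside $S_0$ that no token of $\mathcal T_0\cup M$ covers. We return a smallest set among those defined of the form
\[
S_M=S_0\cup U(M)\cup Q\bigl(M\setminus\tau(U(M))\bigr).
\]
Each $S_M$ is anchored at $S_0$, since $M\subseteq\tau(S_M)$. Conversely, let $S$ be anchored at $S_0$, and let $M=\tau(S)$. Then $U(M)\subseteq S\setminus S_0$. Since $\tau(S_0)=\emptyset$, the set $S\setminus(S_0\cup U(M))$ is a candidate for $Q(M\setminus\tau(U(M)))$. So $S_M$ is defined and $|S_M|\le|S|$.
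\end{proof}

Let $\theta=\log(3/2)=0.5849\ldots$ The next proof uses the method of Kleitman and Winston~\cite{KW82}.

\begin{lemma}\label{lem:count}
Let $L$ be a graph on $X$ with $(1-y^2)t^2/2$ edges, where $y\ge0$, and let $X'\subseteq X$. The number of pairs $(D,D')$ of disjoint subsets of $X'$ with at most $t^{5/4}$ edges of $L$ between them is at most $2^{|X'|+\theta yt+\OO(t^{3/4}\log t)}$.
\end{lemma}

\begin{proof}
We associate a short record with each pair; neighbors are taken in $L$. At most $2t^{3/4}$ vertices of $D\cup D'$ have more than $\sqrt t$ neighbors on the opposite side. Record them with their sides, and let $W$ be the rest of $X'$. While $L[W]$ has a vertex of degree at least $t^{3/4}$, let $v$ be the first one in a fixed order, and proceed as follows.
\begin{itemize}
\item If $v\notin D\cup D'$, delete $v$ from $W$.
\item Otherwise, record $v$, its side, and its at most $\sqrt t$ neighbors on the opposite side. Delete $v$ and all its neighbors from $W$.
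\end{itemize}
The second case occurs at most $t^{1/4}$ times, so there are $2^{\OO(t^{3/4}\log t)}$ records. A record determines the whole run, and hence the final set $W$. Each vertex is in $D$, in $D'$, or in neither, and the record leaves at most two of these options to each vertex outside $W$. So at most $2^{|X'|-|W|}3^{|W|}=2^{|X'|+\theta|W|}$ pairs share a record.

Finally, $L$ has at most $y^2t^2/2$ non-edges, and $L[W]$ has at least $|W|(|W|-1-t^{3/4})/2$. Thus $|W|\le yt+1+t^{3/4}$.
\end{proof}

Fix a minimum geodetic set $S$, and let $F\subseteq S$ be the set of simplicial vertices of $G$. As noted in~\cite{F25}, $X\cup F$ is geodetic, because each vertex of $I\setminus F$ has two nonadjacent neighbors in $X$. Hence $S'=(S\cap I)\setminus F$ has at most $t$ vertices. Call $x\in X$ \emph{light} if it has fewer than $\sqrt t$ neighbors in $S'$, and \emph{heavy} otherwise. For $B\subseteq I$, let $L_B$ be the graph on $X$ whose non-edges are the sets spanned by far pairs in $B$.

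\begin{lemma}\label{lem:structure}
There is a partition of $S'$ into sets $B,S_1,S_2,S_3$ such that
\begin{enumerate}
\item $|B|=\OO(t^{3/4})$, and $|S_1|$ is at most the number of light vertices;
\item $S_2$ is a union of disjoint far pairs, each spanning at most $t^{5/4}$ edges of $L_B$;
\item $S$ is anchored at $S\setminus S_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any set of heavy vertices, some vertex of $S'$ is adjacent to at least a $1/\sqrt t$ fraction of it. So we can greedily put $\OO(\sqrt t\log t)$ vertices of $S'$ in $B$ so that every heavy vertex has a neighbor in $B$. Next, while some far pair in $S'$ spans more than $t^{5/4}$ edges of $L_B$, add it to $B$. This deletes those edges, and so it happens at most $t^{3/4}$ times.

For each light $x\notin S$, fix a shortest path through $x$ with both ends in $S$. If both ends are in $S'\setminus B$, put one of them in $S_1$. Let $S_2$ be the union of a maximal family of disjoint far pairs in $S'\setminus(B\cup S_1)$, and let $S_3$ be the rest of $S'$. The first two items hold.

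For the third, let $v\notin S$. If $v$ is light, its fixed path has an end outside $S_3$. If $v$ is heavy, it has a neighbor in $B$ and another neighbor in $S'$, and these two are nonadjacent. If $v\in I$, take a shortest path through $v$ with both ends in $S$. Were both ends in $S_3\subseteq I$, each would be at distance at least $2$ from $v$. They would then form a far pair, contrary to the choice of $S_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
List the vertices of $S_1$, $S_2$, and $S_3$ in this order, with the two vertices of each pair of $S_2$ next to each other. The algorithm first guesses a \emph{profile}. This consists of $S\cap X$, $B$, the set of light vertices, the sizes of $S_1,S_2,S_3$, and, for each light vertex, the positions of its neighbors in the list. There are $2^{\OO(t^{7/4})}$ choices for $B$ and $2^{\OO(t^{3/2}\log t)}$ for the rest, so there are $2^{o(t^2)}$ profiles.

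Suppose a profile has $\xi t$ light vertices, and write
\[
|S_1|=\sigma t,\qquad |S_2|=2\mu t,\qquad |S_3|=\nu t,\qquad |E(L_B)|=(1-y^2)t^2/2,
\]
where $0\le y\le1$. We discard the profile unless $\sigma\le\xi$ and $\sigma+2\mu+\nu\le1$. The light neighbors of each listed vertex are known, so each position has at most $5\cdot2^{(1-\xi)t}$ candidates. By Lemma~\ref{lem:count}, with $X'$ the set of heavy vertices, each pair of $S_2$ has at most $2^{(1-\xi+\theta y)t+o(t)}$ candidates that satisfy item~2 of Lemma~\ref{lem:structure}. All candidates are found by scanning $I$ and $I\times I$.

The algorithm tries all choices for $S_1$ and $S_2$, and sets $S_0=F\cup(S\cap X)\cup B\cup S_1\cup S_2$. For each, it either tries all choices for $S_3$ or applies Lemma~\ref{lem:complete} to $S_0$ and $L_B$, whichever has the smaller time bound. It returns the smallest geodetic set that it meets. With the right guesses, both options find one of size $|S|$.

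A profile takes $2^{\rho t^2+o(t^2)}$ time, where the error term is uniform and
\[
\rho=\sigma(1-\xi)+\mu(1-\xi+\theta y)+\min\Bigl\{\nu(1-\xi),\frac{1-y^2}2\Bigr\}.
\]
To bound $\rho$, increase $\nu$ so that $\sigma+2\mu+\nu=1$. Put $\lambda=(1+\theta y)/2\in[\frac12,1]$, and replace the minimum by the convex combination with weights $\lambda$ and $1-\lambda$. This gives
\[
\rho\le\lambda+(1-\lambda)\sigma-\xi(\sigma+\mu+\lambda\nu)+(1-\lambda)\frac{1-y^2}2.
\]
Since $(1-\lambda)\sigma\le\xi/2$ and $\sigma+\mu+\lambda\nu\ge1/2$, we obtain
\[
\rho\le\lambda+(1-\lambda)\frac{1-y^2}{2}=1-\frac{(1-\theta y)(1+y^2)}4.
\]
Moreover,
\[
(1-\theta y)(1+y^2)-2(1-\theta)=(1-y)\bigl(\theta y^2-(1-\theta)y+2\theta-1\bigr)\ge0,
\]
because the quadratic factor has negative discriminant: $(1-\theta)^2<0.18$ and $4\theta(2\theta-1)>0.39$. Therefore $\rho\le(1+\theta)/2=(\log3)/2$, as required.
\end{proof}

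\section{Conclusion}

The bounds $2^{\Theta(\vc^2)}$ on the running time and $2^{\Theta(\vc)}$ on the kernel size of \MD and \GS do not need the ETH. They follow from the hardness of finding cliques of logarithmic size. If the absence of such cliques is also hard to certify, then the optimal kernel size is $2^{(1+o(1))\vc}$ bits.

Several questions remain. We have not improved the $2^{\vc^2}\cdot n^{\OO(1)}$-time algorithm for \MD, and we do not know the best base for \GS. For kernels that may increase the vertex cover number exponentially, the base for the number of \emph{vertices} is only located between $\sqrt2$ and $2$. Our argument from $\mathsf{FPT}\ne\mathsf{W[1]}$ does not extend to \MD, where the budget grows with $w$. Finally, can Theorem~\ref{thm:compress} be derived from $\mathsf{NP}\not\subseteq\coNPpoly$ alone?

\end{document}
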